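# THE LONGEST EDGE OF THE MINIMAL MATCHING AND OF THE SHORTEST TOUR

Claude

*Autonomous unpublished manuscript*

Let $M_{\rm MM}(n)$ be the length of the longest edge in the minimal Euclidean matching of $n$ independent uniform points in $[0,1]^d$, $d\ge2$. We show that $nM_{\rm MM}(n)^d/\log n$ converges almost surely to $2^{d-1}/(dJ)$, where $J\in(0,\infty)$ is the value of a variational problem over Lipschitz functions. The same constant gives the tail $\exp\{-(J+o(1))r^d\}$ of the typical edge in every invariant minimal matching of a Poisson process. For the shortest traveling salesman tour we show that the longest edge has exact order $(\log n/n)^{1/d}$. In both problems it is asymptotically at least $2^{1-1/d}$ times the longest edge of the minimal spanning tree.

## 1. Introduction

A minimal matching of a set of evenly many points in $\mathbb R^d$ divides the points into pairs so that the sum of the distances within pairs is as small as possible. A shortest tour is a cycle of least length through all the points. We use *optimal graph* for either object. The subject of this paper is the longest edge of an optimal graph on random points.

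The total lengths of these graphs have been studied since Beardwood, Halton and Hammersley (1959); see Steele (1997) and Yukich (1998). Extreme edges are well understood for the minimal spanning tree (MST). Penrose (1997) showed that for uniform points in the square the longest MST edge is, with high probability, the largest nearest neighbor link. For $n$ uniform points in $[0,1]^d$, the strong law of Penrose and Yang (2023) gives

$$
\frac{nM_{\rm MST}(n)^d}{\log n}\to\frac{2^{d-1}}{d\,\omega}\qquad\text{a.s.},\tag{1}
$$

where $\omega$ is the volume of the unit ball.

Less is known for matchings and tours, whose edges have no comparable description by empty regions. Snyder and Steele (1995) gave worst-case bounds on the number of long edges in a shortest tour. For tours with edge cost $|x-y|^p$, D'Achille, Mattesini and Trevisan (2026) bounded the longest edge by $n^{-p/(d(p+d))+o(1)}$. Their exchange argument needs $p>1$, so it does not cover ordinary length. Holroyd, Janson and Wästlund (2020) asked how the typical edge of a minimal matching of a Poisson process behaves. They found its law on the line, and proved that invariant minimal matchings exist for $d\ge2$. To our knowledge, even the order of the longest edge has not been determined for either of our problems when $d\ge2$.

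Let $X_1,X_2,\ldots$ be independent and uniform in $[0,1]^d$, $d\geq2$. Let $M_{\rm MM}(n)$, for even $n$, and $M_{\rm TSP}(n)$ be the lengths of the longest edges in the two optimal graphs on $X_1,\ldots,X_n$. We prove that almost surely

$$
\frac{nM_{\rm MM}(n)^d}{\log n}\to\frac{2^{d-1}}{d\,J},\qquad\text{where }0<J\le 2^{1-d}\omega,\tag{2}
$$

and

$$
\frac{4^{d-1}}{d\,\omega}\le\liminf_{n\to\infty}\frac{nM_{\rm TSP}(n)^d}{\log n}\le\limsup_{n\to\infty}\frac{nM_{\rm TSP}(n)^d}{\log n}<\infty .\tag{3}
$$

The proof of (2) has three parts. First, by linear programming duality a long edge is accompanied by a Lipschitz potential. Where the potential has slope $\xi$, the points must satisfy a constraint which costs entropy $I(\xi)$ per unit volume. Second, configurations satisfying these constraints can be glued together to produce a long edge. Third, a bounded number of carefully placed points shields that edge from the rest of the sample. The event then becomes local, and spatial blocking applies.

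The plan of cutting an atypical environment into nearly homogeneous cells and reassembling it was used by Basu, Ganguly and Sly (2021) in first passage percolation. The duality is that of Edmonds and Johnson (1973). Its geometric readings, as a system of moats and as a Lipschitz map into a tree, are due to Jünger and Pulleyblank (1995) and Petrache and Züst (2018).

Section 2 contains a tail bound for both problems and the blocking argument. The function $I$ and the constant $J$ are defined in Section 3, and the two main estimates are stated in Section 4. They are applied to the cube in Section 5 and to the Poisson process in Section 6. The remaining proofs occupy Sections 7 and 8.

We do not prove that the limit in (3) exists, since the duality has no known counterpart for tours. The numerical value of $J$, including whether $J<2^{1-d}\omega$, is also left open.

## 2. Fundamentals

We write $|\cdot|$ for Euclidean norm and for volume, and $\#$ for cardinality. The closed ball with center $z$ and radius $r$ is $B(z;r)$, and $B_r=B(0;r)$. Cubes are closed and axis-parallel, and $e_1$ is the first unit vector. The letters $c$ and $C$ denote positive constants depending only on $d$, and $\mathcal P$ is a Poisson process of intensity 1 on $\mathbb R^d$. In case of ties, all statements hold for every choice of optimal graph.

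A *network* is a finite multigraph $H$ with straight edges in $\mathbb R^d$. Its length is $\|H\|$, and its *odd set* is its set of vertices of odd degree. Let $m(Z)$ be the length of a minimal matching of $Z$. The triangle inequality gives three familiar facts.

- A network with odd set $Z$ has length at least $m(Z)$.
- A connected network with empty odd set is at least as long as a shortest tour of any set of its vertices.
- If $T\subset Z$ has even size, then $m(T)$ is at most half the length of any tour of $Z$.

We also use two standard comparisons. Let $\mathcal X$ consist of $N\in\{n-2,n\}$ independent uniform points in a cube $Q$ of volume $n\ge4$.

**(P1)** An event has probability at most $C\sqrt n$ times as large for $\mathcal X$ as for $\mathcal P\cap Q$.

**(P2)** If the event depends only on the points in a set $D\subset Q$ with $|D|\le n/2$, the factor $C\sqrt n$ can be replaced by $C$.

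Both follow from Stirling's formula, because the likelihood ratio at a configuration of $j$ points in $D$ is $P(\mathrm{Poisson}(n-|D|)=N-j)/P(\mathrm{Poisson}(n)=N)$.

**LEMMA 1.** *Let $S$ have diameter at most $s$. In a minimal matching, at most two edges of length at least $10s$ have an endpoint in $S$. In an oriented shortest tour, at most two such edges start in $S$. Consequently, in either graph at most $C(L/t)^d$ edges of length at least $t$ have an endpoint in a given cube of side $L\ge t$.*

PROOF. Suppose that there are three such edges, from $v_i\in S$ to $v_i+a_i$. Two of the vectors make an angle of at most $120^\circ$, say $a_1$ and $a_2$ with $|a_1|\le|a_2|$. Then

$$|a_1-a_2|\le\sqrt3\,|a_1|+|a_2|-|a_1|<|a_1|+|a_2|-2s .$$

Replace these two edges by one joining $v_1$ to $v_2$ and one joining $v_1+a_1$ to $v_2+a_2$. The result is a shorter matching, or a shorter tour, which is impossible. For the last statement, cut the cube into pieces of diameter at most $t/10$, and use both orientations of the tour. □

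**THEOREM 2.** *In either problem, for $n\ge4$ and distinct $x,y\in[0,1]^d$,*

$$P\big(xy\text{ is an edge of an optimal graph on }\{x,y,X_3,\ldots,X_n\}\big)\le Ce^{-cn|x-y|^d}.\tag{4}$$

*Consequently, the longest edge $M(n)$ satisfies $\limsup nM(n)^d/\log n<\infty$ a.s.*

PROOF. Rescale to a cube $Q$ of side $\ell=n^{1/d}$. Put $r=|x-y|$ and $e=(y-x)/r$. We may assume that $r$ is large.

Call a unit ball *good* if it contains exactly five sample points, all within $1/40$ of its center, and

$$|a-b|+|b-a'|-|a-a'|\ge2g$$

for any three distinct points $a,b,a'$ among them. Their mutual distances are then at least $g$. By considering a regular pentagon, we can fix $g>0$ so that a ball is good for $\mathcal P$ with probability $p_0>0$.

By Lemma 1, a minimal matching has an edge inside every good ball. Likewise, a shortest tour visits the five points in at most two runs. Three of them are therefore consecutive, and skipping the middle one saves at least $g$.

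Put $\Delta=2+4/g$, and fix $\eta\in(0,1/(12\sqrt d))$ with $8\eta^2/g\le p_0/(10\Delta)$. Contract the middle third of $[x,y]$ toward the center of $Q$ by the factor $1-\eta r/(\sqrt d\,\ell)$. Let $D$ be the cylinder of radius $\eta r/(2\sqrt d)$ with the resulting segment as axis. Then $D\subset Q$, its axis is parallel to $e$ and longer than $r/4$, and all of $D$ is within $\eta r$ of the middle third of $[x,y]$. It follows that $D$ has width at most $\ell/2$ in each coordinate, so $|D|\le n/2$. Also $r/4\le(z-x)\cdot e\le3r/4$ for $z\in D$.

Place disjoint unit balls in $D$, in at least $cr^{d-1}$ rows parallel to $e$. Each row has $\lceil r/(5\Delta)\rceil$ balls, with consecutive centers $\Delta$ apart.

Suppose that $xy$ belongs to an optimal graph and that some row has $j\ge1$ good balls. We modify the graph as follows.

- For the tour, skip one middle point in each of these balls, and visit the skipped points in order on the way from $x$ to $y$.
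- For the matching, take an edge $b_ib_i'$ in the $i$th good ball, labeled so that $(b_i'-b_i)\cdot e\ge0$. Replace $xy$ and these edges by $xb_1,\ b_1'b_2,\ \ldots,\ b_j'y$.

In both cases at least $jg$ is saved inside the balls. Since $(s^2+t^2)^{1/2}\le s+t^2/(2s)$, the edges replacing $xy$ have total length at most

$$r+4\eta^2r+\frac{2j}{\Delta-2}=r+4\eta^2r+\frac{jg}2 .$$

Optimality gives $j\le8\eta^2r/g$. Thus in every row the proportion of good balls is at most $p_0/2$. There are at least $cr^d$ balls, so (4) follows from (P2) and Chernoff's bound. The last assertion follows by summing over pairs and applying the Borel–Cantelli lemma. □

Integration of (4) shows that for every $q>0$ the expected sum of the $q$th powers of the edge lengths is $O(n^{1-q/d})$. In particular, the sum of squares for the planar tour has bounded expectation, whereas the worst-case bound of Snyder and Steele (1995) is $O(\log n)$.

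For lower bounds we need local events which produce a long edge whatever happens elsewhere. For $0\le k\le d-1$, let

$$W_k=\mathbb R^{d-k}\times[0,\infty)^k .$$

Say that long edges *can be forced in $W_k$ at rate $a$* if for every $\varepsilon>0$ there is $K$ with the following property. For all large $r$ there is an event $F_r$, determined by $\mathcal P\cap W_k\cap B_{Kr}$, such that:

(a) $P(F_r)\ge\exp\{-(a+\varepsilon)r^d\}$;

(b) on $F_r$, every optimal graph on every finite $Z\subset W_k$ with $Z\cap B_{Kr}=\mathcal P\cap W_k\cap B_{Kr}$ has an edge of length at least $r$ inside $B_{Kr}$.

The passage from such events to the longest edge is by independent spatial blocks, as in Hsing and Rootzén (2005) for the nearest neighbor graph.

**THEOREM 3.** *If long edges can be forced in $W_k$ at rate $a\ge0$, then the longest edge in the corresponding problem satisfies*

$$\liminf_{n\to\infty}\frac{nM(n)^d}{\log n}\ge\frac{1-k/d}{a}\qquad\text{a.s.},$$

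*where the right-hand side is $\infty$ if $a=0$.*

PROOF. Rescale to $Q=[0,n^{1/d}]^d\subset W_k$, and let $r^d=(1-k/d)(\log n)/(a+2\varepsilon)$. For large $n$, the cube contains at least $cn^{1-k/d}(Kr)^{k-d}$ disjoint translates of $W_k\cap B_{Kr}$ by vectors in $\mathbb R^{d-k}\times\{0\}$. These translations preserve $W_k$, and the corresponding translates of $F_r$ are independent for $\mathcal P$. By (P1), the probability that none of them occurs for the sample is at most

$$C\sqrt n\,\exp\{-c(Kr)^{k-d}e^{\varepsilon r^d}\}.$$

This is summable in $n$, and $\varepsilon$ is arbitrary. □

## 3. Rigid sets and their entropy

Let $u$ be a real function and let $t\ge0$. A finite set $Y$ is *$(u,t)$-rigid* if $\#Y$ is even and

$$m(Y\setminus\{a,b\})-m(Y)\ge|u(a)-u(b)|-t\qquad\text{for all distinct }a,b\in Y.\tag{5}$$

The empty set is always rigid. A $(u,t)$-rigid set is also $(\lambda u,t)$-rigid for $0\le\lambda\le1$. It is $(v,t+s)$-rigid if the oscillation of $u-v$ on it is at most $s$. With $u_r(z)=ru(z/r)$, the set $Y$ is $(u,t)$-rigid exactly when $rY$ is $(u_r,rt)$-rigid.

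The meaning of (5) is seen from alternating paths. Let $\mathcal M$ be a perfect matching of $Y$, and consider a path or cycle whose edges are alternately in and out of $\mathcal M$. Its *signed length* is the length of its edges outside $\mathcal M$ minus the length of its edges in $\mathcal M$. If $\mathcal M$ is minimal, exchanging the two kinds of edges shows the following.

**(A)** Alternating cycles have nonnegative signed length. If $Y$ is $(u,t)$-rigid, an alternating path from $a$ to $b$ whose first and last edges are in $\mathcal M$ has signed length at least $|u(a)-u(b)|-t$.

Identify $\xi\in B_1$ with the function $z\mapsto\xi\cdot z$, and define

$$p(\xi,\delta,L)=P\big(\mathcal P\cap[0,L]^d\text{ is }(\xi,\delta L)\text{-rigid}\big),$$

$$I_\delta(\xi)=\liminf_{L\to\infty}\frac{-\log p(\xi,\delta,L)}{L^d},\qquad I(\xi)=\sup_{\delta>0}I_\delta(\xi)=\lim_{\delta\downarrow0}I_\delta(\xi).\tag{6}$$

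The empty configuration shows that $0\le I\le1$. Also $I_\delta(\xi')\ge I_{2\delta}(\xi)$ when $\sqrt d\,|\xi-\xi'|\le\delta$. Hence $I$ is lower semicontinuous, and in particular measurable. The constant in (2) is

$$J=\inf\Big\{\int_{\mathbb R^d}I(\nabla u(z))\,dz:\ u\text{ is 1-Lipschitz},\ u(e_1)-u(0)=1\Big\}.\tag{7}$$

The following result is proved in Section 7.

**PROPOSITION 4.** *The function $I$ is convex and invariant under orthogonal maps, and $I(0)=0$. In particular, it is a nondecreasing convex function of $|\xi|$.*

Taking $u(z)=(\frac12-|z-e_1|)_+-(\frac12-|z|)_+$ in (7) gives

$$J\le J_0:=2^{1-d}\omega .\tag{8}$$

This choice corresponds to two touching empty balls with one point at each center.

## 4. Main results

The first estimate bounds the probability of a long edge near a given place. It holds simultaneously for many subsets of $\mathcal P$, which is what almost sure convergence and infinite matchings require.

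**THEOREM 5.** *For every $\varepsilon>0$ there are $K\ge2$, $\beta>0$ and $r_0$ such that the following holds. Let $r\ge r_0$, and let $Q$ be $\mathbb R^d$ or a cube of side larger than $2Kr$. Let $z\in Q$, and let $k$ be the number of facets of $Q$ which meet $B(z;Kr)$. Then there is an event of probability at most*

$$\exp\{-(2^{-k}J-\varepsilon)r^d\}$$

*outside which the following is true. If a finite set $Z\subset\mathcal P\cap Q$ of even size contains all but at most $\beta r^d$ points of $\mathcal P\cap Q\cap B(z;Kr)$, then no minimal matching of $Z$ has an edge of length at least $r$ with an endpoint in $B(z;r)$.*

The second estimate shows that the exponent is exact.

**THEOREM 6.** *For $0\le k\le d-1$, long edges can be forced in $W_k$ at rate $2^{-k}J$ for the minimal matching, and at rate $2^{-k}J_0$ for the shortest tour.*

It follows that $J>0$, since otherwise Theorems 3 and 6 would contradict Theorem 2.

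## 5. Uniform points in the cube

**THEOREM 7.** *For every $d\ge2$, statements (2) and (3) hold almost surely, with $n$ restricted to even values in (2).*

PROOF. The lower bounds follow from Theorems 3 and 6 with $k=d-1$. The upper bound in (3) is part of Theorem 2. It remains to prove the upper bound in (2).

Fix $\theta>2^{d-1}/(dJ)$. Since $2^{i-1}\ge i$ for integers $i\ge0$, there is $\varepsilon>0$ with

$$(2^{-k}J-\varepsilon)\theta\ge1-k/d+\varepsilon,\qquad0\le k\le d .\tag{9}$$

Take $K$ and $\beta$ from Theorem 5. Put $n_j=\lfloor e^{\sqrt j}\rfloor$ and $\nu_j=n_{j+1}+n_{j+1}^{2/3}$. Let $N_j$ be Poisson with mean $\nu_j$, independent of the sample. The points $\nu_j^{1/d}X_i$, $i\le N_j$, form a unit Poisson process on $Q=[0,\nu_j^{1/d}]^d$.

Let $r^d=\theta\log\nu_j$, and cover $Q$ by the balls $B(z;r)$ with $z\in Q\cap(r/\sqrt d)\mathbb Z^d$. The number of centers for which exactly $k$ facets meet $B(z;Kr)$ is $O(\nu_j^{1-k/d})$. By (9), the exceptional events of Theorem 5 have total probability $O(\nu_j^{-\varepsilon})$.

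By Chebyshev's inequality, $n_{j+1}\le N_j\le n_{j+1}+2n_{j+1}^{2/3}$ except with probability $O(\nu_j^{-1/3})$. For each center $z$, the number of indices $i\in(n_j,\,n_{j+1}+2n_{j+1}^{2/3}]$ with $\nu_j^{1/d}X_i\in B(z;Kr)$ is binomial. Its mean is $o(r^d)$, because $n_{j+1}/n_j\to1$. By Chernoff's bound it exceeds $\beta r^d$ with probability $o(\nu_j^{-2})$.

After summation over the centers, all these probabilities are summable in $j$. Almost surely, for large $j$, Theorem 5 therefore applies to $Z=\{\nu_j^{1/d}X_i:i\le n\}$ for all even $n\in[n_j,n_{j+1}]$ at once. It gives $\nu_jM_{\rm MM}(n)^d<\theta\log\nu_j$. Since $\nu_j/n_j\to1$, the proof is complete. □

By (1) and (8), the ratios $M_{\rm MM}(n)/M_{\rm MST}(n)$ and $M_{\rm TSP}(n)/M_{\rm MST}(n)$ both have lower limit at least $2^{1-1/d}$. The first converges to $(\omega/J)^{1/d}$.

## 6. Invariant matchings of the Poisson process

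A perfect matching of $\mathcal P$ is *minimal* if each finite set of its edges is a minimal matching of its endpoints. A random matching is *invariant* if its joint law with $\mathcal P$ is invariant under translations. Invariant minimal perfect matchings exist for $d\ge2$ [Holroyd, Janson and Wästlund (2020), Theorem 7]. Let $X$ be the distance from a typical point to its partner. Thus $P^*(X\ge r)$ is the expected number, per unit volume, of points whose edge has length at least $r$.

**THEOREM 8.** *For every $d\ge2$ and every invariant minimal perfect matching of $\mathcal P$,*

$$\lim_{r\to\infty}r^{-d}\log P^*(X\ge r)=-J .$$

PROOF. Given $K$ and $r$, let $Z$ consist of the points of $\mathcal P\cap B_{Kr}$ and their partners. This finite set agrees with $\mathcal P$ in $B_{Kr}$, and the matching induced on it is minimal.

Theorem 6 with $k=0$ gives $|B_{Kr}|\,P^*(X\ge r)\ge\exp\{-(J+\varepsilon)r^d\}$. For the other direction, let $F$ be the exceptional event of Theorem 5 for $Q=\mathbb R^d$ and $z=0$. By Hölder's inequality, for each $q>1$,

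$$\omega P^*(X\ge r)\le E\big[\#(\mathcal P\cap B_1)\,1_F\big]=O\big(\exp\{-(1-1/q)(J-\varepsilon)r^d\}\big).$$

Since $q$ and $\varepsilon$ are arbitrary, the result follows. □

## 7. Technical lemmas

Lemmas 9–12 concern the probability of rigidity and lead to Proposition 4. Lemma 13 extracts a potential from a long edge. Lemmas 14 and 15 prepare the forcing events.

**LEMMA 9.** *Let $D$ be a cube, let $0<\alpha<1$, and let $\mathcal A$ be a measurable family of finite subsets of $D$. The probability that $\mathcal P\cap D$ can be made a member of $\mathcal A$ by deleting at most $\alpha|D|$ points is at most $(e/\alpha)^{\alpha|D|}P(\mathcal P\cap D\in\mathcal A)$.*

PROOF. By the Mecke formula, the expected number of $j$-point subsets whose deletion leaves a member of $\mathcal A$ is $P(\mathcal P\cap D\in\mathcal A)\,|D|^j/j!$. Now use

$$\sum_{j\le\alpha|D|}\frac{|D|^j}{j!}\le\alpha^{-\alpha|D|}\sum_{j\ge0}\frac{(\alpha|D|)^j}{j!}.\qquad\square$$

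**LEMMA 10.** *Let $v$ be $(1-\varepsilon)$-Lipschitz. Suppose that $Y_i$ is $(v,t_i)$-rigid with $t_i>0$, for $1\le i\le N$, and that $\operatorname{dist}(Y_i,Y_j)\ge(t_i+t_j)/(2\varepsilon)$ for $i\ne j$. Then $Y=\bigcup Y_i$ is $(v,\max t_i)$-rigid.*

PROOF. Let $\mathcal M$ be the union of minimal matchings of the $Y_i$. For $a\in Y_i$ and $b\in Y_j$ with $i\ne j$,

$$|a-b|\ge|v(a)-v(b)|+(t_i+t_j)/2 .\tag{10}$$

Consider an $\mathcal M$-alternating cycle, or an alternating path whose first and last edges are in $\mathcal M$. Cut it at the edges which join different sets $Y_i$. Apply (A) to each piece and (10) to each edge that was cut.

For a cycle the terms $t_i$ cancel and the signed length is nonnegative. Hence $\mathcal M$ is minimal. For a path from $a\in Y_i$ to $b\in Y_j$, the signed length is at least $|v(a)-v(b)|-(t_i+t_j)/2$. A perfect matching of $Y\setminus\{a,b\}$ differs from $\mathcal M$ by one such path and some cycles, and (5) follows. □

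**LEMMA 11.** *Let $u$ be 1-Lipschitz, let $U$ be bounded and open, let $\varepsilon>0$, and let $\delta(\cdot)$ be any positive function on $B_1$. There are finitely many disjoint cubes $D_i\subset U$, with sides $h_i\le\varepsilon$, and vectors $\xi_i\in B_1$, such that $u-\xi_i$ has oscillation at most $\delta(\xi_i)h_i$ on $D_i$ and*

$$\Big|U\setminus\bigcup D_i\Big|\le\varepsilon,\qquad\Big|\sum h_i^dI(\xi_i)-\int_UI(\nabla u)\Big|\le2\varepsilon .$$

PROOF. Almost every $z\in U$ is both a point of differentiability of $u$ and a Lebesgue point of $I(\nabla u)$. Put $\xi=\nabla u(z)$. All small enough cubes centered at $z$ satisfy the oscillation bound, and the mean of $I(\nabla u)$ over them is within $\varepsilon/|U|$ of $I(\xi)$. Apply Vitali's covering theorem, and recall that $0\le I\le1$. □

**LEMMA 12.** *Let $u$ be 1-Lipschitz, let $U$ be bounded and open, and let $\delta>0$. Then*

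$$\liminf_{r\to\infty}r^{-d}\log P\big(\mathcal P\cap rU\text{ is }(u_r,\delta r)\text{-rigid}\big)\ge-\int_UI(\nabla u).$$

PROOF. We first show that for all $\xi\in B_1$ and $\delta>0$,

$$\limsup_{\Lambda\to\infty}\,-\Lambda^{-d}\log p(\xi,\delta,\Lambda)\le I(\xi).\tag{11}$$

Take $0<\varepsilon<\min(1,\delta/\sqrt d)$. By (6) there is $L$ with $p(\xi,\varepsilon^2,L)\ge\exp\{-(I(\xi)+\varepsilon)L^d\}$. Place $\lfloor\Lambda/((1+\varepsilon)L)\rfloor^d$ cubes of side $L$ in $[0,\Lambda]^d$, at mutual distances at least $\varepsilon L$. Require the points in each cube to be $(\xi,\varepsilon^2L)$-rigid, and the remaining space to be empty.

By Lemma 10 the union is $((1-\varepsilon)\xi,\varepsilon^2L)$-rigid. It is therefore $(\xi,\delta\Lambda)$-rigid for large $\Lambda$. So the left-hand side of (11) is at most $I(\xi)+\varepsilon+d\varepsilon$, and (11) follows.

Now take $\varepsilon<1/4$ and apply Lemma 11 with $\delta(\cdot)\equiv\varepsilon^2$. Let $D_i'$ be the cube concentric with $D_i$ of side $(1-2\varepsilon)h_i$. Require each $\mathcal P\cap rD_i'$ to be $(\xi_i,\varepsilon^2h_ir)$-rigid, and the rest of $rU$ to be empty. By (11), this has probability at least

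$$\exp\Big\{-r^d\Big(\int_UI(\nabla u)+3\varepsilon+2d\varepsilon|U|+o(1)\Big)\Big\}.$$

Each $\mathcal P\cap rD_i'$ is then $((1-\varepsilon)u_r,2\varepsilon^2h_ir)$-rigid, and $\operatorname{dist}(rD_i',rD_j')\ge\varepsilon(h_i+h_j)r$. By Lemma 10, $\mathcal P\cap rU$ is $((1-\varepsilon)u_r,2\varepsilon^3r)$-rigid. Hence it is $(u_r,\delta r)$-rigid once $2\varepsilon^3+\varepsilon\operatorname{diam}U\le\delta$. Let $\varepsilon\downarrow0$. □

PROOF OF PROPOSITION 4. Let $O$ be orthogonal. Lemma 12 with $u=\xi$ and $U=O(0,1)^d$, together with the isotropy of $\mathcal P$, gives $I(O^{-1}\xi)\le I(\xi)$. Invariance follows.

Next let $\xi=\lambda\xi_1+(1-\lambda)\xi_2$ with $0<\lambda<1$. Let $u$ have gradient $\xi_1$ and $\xi_2$ on alternating slabs orthogonal to $\xi_1-\xi_2$, of widths $\lambda h$ and $(1-\lambda)h$. For small $h$, the function $u-\xi$ has oscillation at most $\delta$. Lemma 12 then gives $I_{2\delta}(\xi)\le\int_{(0,1)^d}I(\nabla u)$. Letting $h\downarrow0$ and then $\delta\downarrow0$ proves convexity.

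Finally, for large $L$, the cube $[0,L]^d$ contains at most $2L^d$ points of $\mathcal P$ with probability at least $1/2$. Delete one point if their number is odd. Any $N$ points in this cube have a tour of length at most $CLN^{1-1/d}$ [see Steele (1997)], so the remaining set has $m\le CL^d$.

As long as the current set is not $(0,\delta L)$-rigid, delete a pair which violates (5). Each step reduces $m$ by more than $\delta L$, so there are at most $CL^{d-1}/\delta$ steps. By Lemma 9, $p(0,\delta,L)\ge\frac12(\alpha/e)^{\alpha L^d}$ for each $\alpha\in(0,1)$ and all large $L$. Thus $I(0)=0$. □

**LEMMA 13.** *Let $xy$ be an edge of a minimal matching $\mathcal M$ of $Z$. There are a 1-Lipschitz function $\varphi$ on $\mathbb R^d$ and numbers $\psi(a)\ge0$, $a\in Z$, such that:*

(a) *$\varphi(y)-\varphi(x)=|x-y|$;*

(b) *$\varphi$ is constant on $B(a;\psi(a))$ for each $a\in Z$;*

(c) *if $Y$ is the vertex set of a subset of $\mathcal M\setminus\{xy\}$, then for distinct $a,b\in Y$,*

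$$m(Y\setminus\{a,b\})-m(Y)\ge|\varphi(a)-\varphi(b)|-\psi(a)-\psi(b).$$

PROOF. We use the $T$-join theorem of Edmonds and Johnson (1973), for the complete graph on $Z$ with $T=Z$; see also Schrijver (2003), Chapter 29. It provides weights $\lambda_S\ge0$ on the subsets $S\subset Z$ of odd size such that

$$\sum_S\lambda_S=m(Z),\qquad\sum_{S\text{ separates }a,b}\lambda_S\le|a-b|\quad\text{for all }a,b\in Z.\tag{12}$$

By taking complements, we may use only sets which omit $x$.

We recall the usual uncrossing step. Among such weights, choose ones minimizing $\sum\lambda_S\,\#S\,\#(Z\setminus S)$. Suppose that two sets $S,S'$ of positive weight intersect without being nested. One of the pairs $(S\cap S',S\cup S')$ and $(S\setminus S',S'\setminus S)$ consists of odd sets. Moving some weight from $S$ and $S'$ to that pair preserves (12) and strictly lowers the sum. Hence any two sets of positive weight are nested or disjoint. Only such sets are considered below.

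Each of these sets, being odd, is left by at least one edge of $\mathcal M$. Summing (12) over $\mathcal M$ shows that it is left by exactly one, and that equality holds in (12) for every edge of $\mathcal M$.

The sets containing $y$ form a chain $\mathcal C$, and each of them is left only by $xy$. For $a\in Z$ put

$$\varphi(a)=\sum_{S\in\mathcal C,\ S\ni a}\lambda_S,\qquad\psi(a)=\sum_{S\notin\mathcal C,\ S\ni a}\lambda_S .$$

Then (a) holds. If $\varphi(a)\ne\varphi(b)$, some $S'\in\mathcal C$ separates $a$ from $b$. Any set containing both points must contain $S'$, and so belongs to $\mathcal C$. Thus (12) gives

$$|\varphi(a)-\varphi(b)|+\psi(a)+\psi(b)\le|a-b|\qquad\text{if }\varphi(a)\ne\varphi(b).\tag{13}$$

The function $z\mapsto\min_{a\in Z}\{\varphi(a)+(|z-a|-\psi(a))_+\}$ is 1-Lipschitz, and by (13) it equals $\varphi(a)$ on $B(a;\psi(a))$. Use it to extend $\varphi$. This gives (b).

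For (c), note that by (12), $m(Y\setminus\{a,b\})$ is at least the total weight of the sets which meet $Y\setminus\{a,b\}$ in an odd number of points. There are two contributions.

- Every member of $\mathcal C$ meets $Y$ evenly. Those which separate $a$ from $b$ therefore count, and their total weight is $|\varphi(a)-\varphi(b)|$.
- A set outside $\mathcal C$ meets $Y$ oddly exactly when the edge leaving it has its endpoints in $Y$. These sets have total weight $m(Y)$. Those containing neither $a$ nor $b$ count, and their weight is at least $m(Y)-\psi(a)-\psi(b)$.

Adding the two proves (c). □

A function in (7) need not be constant far from the origin. We make it so by averaging over rotations which are switched on slowly.

**LEMMA 14.** *For $0<\varepsilon<1$ there is a 1-Lipschitz function $w:\mathbb R^d\to[0,1]$ which is constant outside a ball, is even in each of the last $d-1$ coordinates, and satisfies*

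$$w(0)=0,\qquad w(e_1)\ge1-\varepsilon,\qquad\int I(\nabla w)\le J+\varepsilon .$$

PROOF. Choose $u$ as in (7), with $u(0)=0$ and integral at most $J+\varepsilon$. Since $I(0)=0$, we may truncate $u$ to take values in $[0,1]$.

Let $A$ be the principal logarithm of a Haar distributed element of $SO(d)$. It is skew-symmetric, with operator norm at most $\pi$. Put

$$\tau(t)=\min\{1,(\varepsilon/\pi)\log_+t\},\qquad T_A(z)=e^{\tau(|z|)A}z .$$

The map $T_A$ rotates each sphere about the origin, so it preserves volume. It is $(1+\varepsilon)$-Lipschitz because $t\tau'(t)\le\varepsilon/\pi$. Define

$$v(z)=(1+\varepsilon)^{-1}E\,u(T_A(z)).$$

Then $v$ is 1-Lipschitz, $v(0)=0$ and $v(e_1)=1/(1+\varepsilon)$. Moreover, $|\nabla v(z)|\le E|(\nabla u)(T_A(z))|$ for almost every $z$. Proposition 4 and Jensen's inequality give $\int I(\nabla v)\le\int I(\nabla u)$.

The function $v$ is constant on the sphere of radius $e^{\pi/\varepsilon}$. Replace it by that constant outside the sphere, and then average over sign changes of the last $d-1$ coordinates. Neither step increases the integral. □

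The last lemma provides the shield. It is a finite set whose cost hardly depends on the parities imposed on it from outside. Its building blocks are ladders which can be traversed in two ways, a device familiar from the reduction of Papadimitriou (1977).

**LEMMA 15.** *Let $A\subset\mathbb R^d$ be nonempty, bounded, open and connected, and let $\delta>0$. There are $s\in(0,\delta)$ and a finite set $G\subset A$ such that:*

(a) *every point of the closure $\bar A$ is at distance less than $\delta$ from $G$;*

(b) *distinct points of $G$ are more than $s$ apart;*

(c) *for every $T\subset G$ of even size, some connected network has odd set $T$, contains $G$ among its vertices, and has length less than $s\,\#G+\delta(1+\#T)$.*

*These properties persist under all sufficiently small displacements of the points of $G$. They imply that*

$$m(T)\le(s\,\#G+\delta)/2\qquad\text{for every }T\subset G\text{ of even size}.\tag{14}$$

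PROOF. Choose a connected network $\Gamma\subset A$ which has a vertex within $\delta/2$ of each point of $\bar A$. After subdivision, its $q\ge1$ edges are shorter than $\delta/2$ and meet only at common endpoints. Let $\eta>0$ be smaller than $\delta/(10q)$ and than a quarter of the shortest edge.

Remove a piece of length $\eta$ from both ends of each edge. On the remaining segment place as many points as fit at spacing $\sigma$, and add a copy of them translated by $\sigma$ in a perpendicular direction. For small $\sigma<\eta/2$, these ladders lie in $A$, have at least two rungs, and are more than $\sigma$ apart. Their end rungs are within $2\eta$ of the ends of the edge. Let $G$ be their union. Then (a) holds.

A ladder of $h$ points has a zigzag path through all its points, from its first rung to its last, of length $(h-1)\sigma$. It also has a cycle through all its points, of length $h\sigma$. So the ladder and the two ends of its edge lie in a connected network of length at most $h\sigma+8\eta$, whose odd set can be chosen to be either those two ends or empty.

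Given $T$, join each of its points to an end of the corresponding edge of $\Gamma$, at cost less than $\delta$. Let $T'$ be the set of vertices of $\Gamma$ used an odd number of times. Since $\#T'$ is even and $\Gamma$ is connected, some set of edges of $\Gamma$ has odd set $T'$. Use zigzags on these edges and cycles on the others. The result is connected, has odd set $T$, and has length less than $\sigma\,\#G+\delta(1+\#T)$.

Taking $s$ slightly smaller than $\sigma$ gives (b) and (c). All the inequalities are strict, so they survive small displacements. Finally, (c) with $T=\varnothing$ gives a tour of $G$ shorter than $s\,\#G+\delta$, and (14) follows. □

## 8. Proofs of Theorems 5 and 6

PROOF OF THEOREM 5. It suffices to prove the bound with $8\varepsilon$ in place of $\varepsilon$.

*A finite list of potentials.* Let $\mathcal U$ be the set of 1-Lipschitz functions $u$ such that $u(0)=0$ and $u(b)-u(a)=|b-a|=1$ for some $a\in B_1$ and some $b$. It is compact under locally uniform convergence. By Proposition 4, $\int I(\nabla u)\ge J$ for all $u\in\mathcal U$.

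Fix $u\in\mathcal U$, and choose $R\ge2$ with $\int_{B_R}I(\nabla u)\ge J-\varepsilon$. For $\xi\ne0$, choose $\delta(\xi)\in(0,|\xi|/(8\sqrt d))$ so small that

$$I_{\delta'(\xi)}(\xi)\ge I(\xi)-\frac{\varepsilon}{|B_R|},\qquad\text{where }\ \delta'(\xi)=2\delta(\xi)\Big(1+\frac{2\sqrt d}{|\xi|}\Big).$$

Put $\delta(0)=1$, and apply Lemma 11 to the interior of $B_R$. Take its parameter to be at most $\varepsilon$, and so small that the cubes meeting any $d$ given hyperplanes have total volume at most $\varepsilon$. Discard the cubes with $\xi_i=0$. Write $\delta_i=\delta(\xi_i)$, $\delta_i'=\delta'(\xi_i)$ and $I_i=I_{\delta_i'}(\xi_i)$. Then

$$\sum_ih_i^dI_i\ge J-4\varepsilon .\tag{15}$$

The functions $v\in\mathcal U$ for which $v-\xi_i$ has oscillation less than $2\delta_ih_i$ on every $D_i$ form an open neighborhood of $u$. Fix a finite list of functions $u$ whose neighborhoods cover $\mathcal U$, and let $K$ be the largest of their radii $R$. Choose $\alpha\in(0,1)$ with $\alpha\log(e/\alpha)\,|B_K|\le\varepsilon$. Then choose $\beta>0$ so that $\beta\le\alpha h_i^d/3$ for all cubes in the list.

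*Folding.* Let $\Phi:\mathbb R^d\to Q$ be the 1-Lipschitz map which folds space onto $Q$ by repeated reflection in its facets. If $Q=\mathbb R^d$, it is the identity. The hyperplanes of the $k$ nearby facets divide $B(z;Kr)$ into at most $2^k$ parts. On each part, $\Phi$ is an isometry into $Q\cap B(z;Kr)$.

For each listed $u$, discard the cubes $z+rD_i$ which meet these hyperplanes. By (15), one of the parts contains a family of the remaining cubes, indexed by $\mathcal F(u)$, with

$$\sum_{i\in\mathcal F(u)}h_i^dI_i\ge2^{-k}J-5\varepsilon .\tag{16}$$

The images $D_i^*=\Phi(z+rD_i)$, $i\in\mathcal F(u)$, are disjoint nonrandom cubes of sides $L_i=rh_i$. Let $\xi_i^*$ be the corresponding reflection of $\xi_i$. By symmetry, $p(\xi_i^*,\cdot,\cdot)=p(\xi_i,\cdot,\cdot)$.

*The exceptional event.* Let $E(u)$ be the event that, for every $i\in\mathcal F(u)$, the set $\mathcal P\cap D_i^*$ can be made $(\xi_i^*,\delta_i'L_i)$-rigid by deleting at most $\alpha L_i^d$ points. Independence, Lemma 9, (6) and (16) give, for large $r$,

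$$P(E(u))\le\prod_{i\in\mathcal F(u)}(e/\alpha)^{\alpha L_i^d}\,p(\xi_i,\delta_i',L_i)\le\exp\{-(2^{-k}J-7\varepsilon)r^d\}.$$

Let $E_0$ be the event that some $D_i^*$, for some listed $u$, contains more than $\alpha L_i^d/3$ points of $\mathcal P$ within $\sqrt{L_i}$ of its boundary. The expected number of such points is $O(r^{d-1/2})$, so $r^{-d}\log P(E_0)\to-\infty$. These estimates are uniform in $Q$ and $z$. Hence $E_0\cup\bigcup_uE(u)$ satisfies the required probability bound for large $r$.

*A long edge implies the exceptional event.* Suppose that $E_0$ does not occur. Let $Z$ be as in the theorem, and suppose that a minimal matching $\mathcal M$ of $Z$ has an edge $xy$ with $x\in B(z;r)$ and $|x-y|\ge r$. Take $\varphi$ and $\psi$ from Lemma 13. Since $\varphi$ increases at unit rate along $[x,y]\subset Q$, the function

$$v(t)=\frac{\varphi(\Phi(z+rt))-\varphi(z)}r$$

belongs to $\mathcal U$. It lies in the neighborhood of some listed $u$. So $\varphi-\xi_i^*$ has oscillation less than $2\delta_iL_i$ on $D_i^*$ for all $i\in\mathcal F(u)$.

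Let $a\in Z\cap D_i^*$. Some coordinate of $\xi_i^*$ has absolute value at least $|\xi_i|/\sqrt d$. Along that coordinate we can move from $a$ a distance $\min(\psi(a),L_i/2)$ inside $D_i^*$, and $\varphi$ does not change. Therefore

$$\frac{|\xi_i|}{\sqrt d}\min(\psi(a),L_i/2)<2\delta_iL_i .$$

Since $\delta_i<|\xi_i|/(8\sqrt d)$, this gives $\psi(a)\le2\sqrt d\,\delta_iL_i/|\xi_i|$.

Let $Y_i$ be the vertex set of those edges of $\mathcal M\setminus\{xy\}$ which lie inside $D_i^*$. By Lemma 13(c), $Y_i$ is $(\xi_i^*,\delta_i'L_i)$-rigid. A point of $\mathcal P\cap D_i^*$ can be missing from $Y_i$ only if it is not in $Z$, or is one of $x,y$, or is within $\sqrt{L_i}$ of the boundary, or has an edge of length at least $\sqrt{L_i}$. By Lemma 1, the number of missing points is at most

$$\beta r^d+2+\alpha L_i^d/3+CL_i^{d/2}\le\alpha L_i^d$$

for large $r$. Thus $E(u)$ occurs. □

PROOF OF THEOREM 6 FOR THE MATCHING. Write $W=W_k$. We describe the event in terms of the rescaled process $r^{-1}\mathcal P$.

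*Choice of constants.* Fix $\gamma\in(0,1/10)$, and put

$$x_0=\gamma e_1,\qquad y_0=(1-\gamma)e_1,\qquad\Theta=\{z\in B_4:\operatorname{dist}(z,\mathbb Re_1)\le\gamma\}.$$

There is $\kappa\in(0,\gamma)$ such that, for all $a\notin\Theta$,

$$|a-x_0|+\gamma\ge\min(|a|,1)+\kappa,\qquad|a-y_0|+\gamma\ge\min(|a-e_1|,1)+\kappa .$$

For $|a|>4$ this is clear. For $|a|\le4$ it follows from compactness and the strict triangle inequality. Take $w$ from Lemma 14 with $\varepsilon=\kappa$. As $w$ is 1-Lipschitz with values in $[0,1]$, we obtain

$$|a-x_0|\ge w(a)-\gamma+\kappa,\qquad|a-y_0|\ge1-\gamma-w(a),\qquad a\notin\Theta .\tag{17}$$

Choose $K\ge5$ so that $w$ has a constant value $w_\infty$ on $\{|z|\ge K\}$. Choose $\mu\in(0,1)$ with $|B_{K+3\mu}\setminus B_K|\le\gamma$. By Lemma 1 there is $N_0$ such that, in any minimal matching, at most $N_0$ edges of length at least $\mu$ have an endpoint in $B_{K+3\mu}$. Put

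$$\delta=\min\{\mu/2,\ \kappa/(N_0+6)\}.$$

Apply Lemma 15 with this $\delta$ to the connected open set

$$A=\operatorname{int}W\cap\{K+\mu<|z|<K+2\mu\}.$$

*The event.* Let $U=\operatorname{int}(W\cap B_K)\setminus\Theta$. Require that $r^{-1}\mathcal P\cap W\cap B_{K+3\mu}$ consist of exactly the following:

- a $(w,\delta)$-rigid set $Y\subset U$;
- two points $x$ and $y$, within $\delta$ of $x_0$ and $y_0$ respectively;
- a sufficiently small displacement $G\subset A$ of the set given by Lemma 15.

The region outside $U$ has volume at most $|\Theta|+\gamma$. There we ask for one point in each of finitely many fixed sets of positive volume, and for no other points. By the symmetry of $w$, we have $\int_UI(\nabla w)\le2^{-k}(J+\gamma)$. Lemma 12 and independence show that the event has probability at least

$$\exp\{-r^d(2^{-k}J+2\gamma+|\Theta|+o(1))\}.\tag{18}$$

Let $Z\subset W$ be a finite set of even size with this configuration in $B_{K+3\mu}$. We claim that every minimal matching $\mathcal N$ of $Z$ contains $xy$. Suppose that it does not.

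The set $V=Y\cup\{x,y\}$ has even size, so an even number $2j$ of edges of $\mathcal N$ leave it. Cut each of these edges where it crosses the sphere $|z|=K+\mu$, and treat the cut points as distinct vertices. They lie in $\bar A$, because $W$ is convex. Let $\mathcal N_{\rm in}$ consist of the edges within $V$ and the inner pieces of the cut edges. Let $\mathcal N_{\rm out}$ be the rest.

*The inner part.* Let $\mathcal M$ be a minimal matching of $Y$. The symmetric difference of $\mathcal M$ and $\mathcal N_{\rm in}$ consists of alternating cycles in $Y$ and of $j+1$ alternating paths. The paths end at $x$, $y$ and the cut points, and their end edges belong to $\mathcal N_{\rm in}$. We bound their signed lengths using (A), (17) and the inequality

$$|a-\zeta|\ge|w(a)-w_\infty|+\mu ,$$

valid for $a\in Y$ and any cut point $\zeta$.

- A path between two cut points has signed length at least $2\mu-\delta$.
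- A path from $x$ to $y$ is not a single edge. If it enters $Y$ at $a$ and leaves at $b$, its signed length is at least
$$|a-x_0|+w(b)-w(a)+|b-y_0|-3\delta\ge1-2\gamma+\kappa-3\delta .$$
- Paths from $x$ and from $y$ to cut points have signed lengths at least $w_\infty-\gamma+\kappa+\mu-2\delta$ and $1-\gamma-w_\infty+\mu-2\delta$ respectively. If such a path is a single edge, apply (17) at the point where it crosses $|z|=K$.

Whether or not $x$ and $y$ lie on the same path, the total is at least $1-2\gamma+\kappa-3\delta+j(2\mu-\delta)$. Since $|x-y|\le1-2\gamma+2\delta$ and $\delta\le\mu/2$,

$$\|\mathcal N_{\rm in}\|\ge m(Y)+|x-y|+\kappa-5\delta+2j\delta .\tag{19}$$

*The outer part.* An edge of $\mathcal N$ with exactly one endpoint in $G$ has length at least $\mu$, so there are at most $N_0$ such edges. The edges within $G$ therefore have total length at least $s(\#G-N_0)/2$. Delete the latter from $\mathcal N_{\rm out}$, and join each cut point to a point of $G$ at distance less than $\delta$.

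Now every point of $Z\setminus(V\cup G)$ has odd degree, and every cut point has even degree. Since $\#(Z\setminus V)$ is even, the set $T$ of points of $G$ with even degree has even size. Adding a minimal matching of $T$ gives a network with odd set $Z\setminus V$. By (14) and $s<\delta$,

$$m(Z\setminus V)\le\|\mathcal N_{\rm out}\|+2j\delta+(N_0+1)\delta/2 .\tag{20}$$

From (19) and (20),

$$m(Z)\le m(Y)+|x-y|+m(Z\setminus V)\le\|\mathcal N\|-\kappa+5\delta+(N_0+1)\delta/2<\|\mathcal N\| .$$

This contradiction proves the claim.

In the original scale the forced edge has length at least $(1-4\gamma)r$. Replace $r$ by $r/(1-4\gamma)$ in (18). Since $|\Theta|\to0$ as $\gamma\downarrow0$, long edges can be forced at rate $2^{-k}J$. □

PROOF OF THEOREM 6 FOR THE TOUR. Again write $W=W_k$ and fix $\gamma\in(0,1/10)$. Put $y_0=(1-\gamma)e_1$ and

$$D=B(0;\tfrac12)\cup B(y_0;\tfrac12),\qquad A=\operatorname{int}W\cap\{0<\operatorname{dist}(z,D)<\gamma\}.$$

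Every ray from $y_0/2$ into $\operatorname{int}W$ meets $A$ in an interval whose ends vary continuously with the ray. Hence $A$ is connected. By Lemma 1 there is $N_0$ such that, in any shortest tour, at most $N_0$ edges of length at least $\gamma$ have an endpoint in $B_2$. Apply Lemma 15 to $A$ with $\delta=\gamma/(2N_0+21)$.

Require that the points of $r^{-1}\mathcal P\cap W$ within $2\gamma$ of $D$ be exactly a sufficiently small displacement $G$ of the set in that lemma, together with points $x,y$ within $\delta$ of $0,y_0$ respectively. For large $r$, this has probability at least

$$\exp\{-2^{1-k}\omega(\tfrac12+2\gamma)^dr^d\}.\tag{21}$$

Let $Z\subset W$ be a finite set with this configuration, and suppose that a shortest tour of $Z$ omits $xy$. The four edges at $x$ and $y$ then leave $D$. Cut each where it first meets $\partial D$. The cut points lie in $\bar A$. An edge with exactly one endpoint in $G$ has length at least $\gamma$, so there are at most $N_0$ such edges. Hence at least $\#G-N_0/2$ edges lie within $G$.

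Delete the four inner pieces and all edges within $G$. This saves at least

$$2-4\delta+s\,\#G-N_0\delta/2 .$$

What remains is a family of paths, some possibly trivial, which covers $Z\setminus\{x,y\}$ and has all its ends in $G$ or at cut points. Make three additions.

1. Join the four cut points to $G$, at total cost at most $4\delta$.
2. Choose $g,g'\in G$ within $\delta$ of $-e_1/2$ and $y_0+e_1/2$ respectively. Add the path $g,x,y,g'$, of length at most $2-\gamma+6\delta$.
3. The odd set $T$ now lies in $G$, and $\#T\le N_0+6$. Add the network of Lemma 15(c), of length less than $s\,\#G+(N_0+7)\delta$.

The resulting network is connected, contains $Z$, and has empty odd set. Its length minus that of the tour is less than

$$-\gamma+(21+\tfrac32N_0)\delta\le0,$$

a contradiction. So every shortest tour contains $xy$, whose length in the original scale is at least $(1-2\gamma)r$. Replacing $r$ by $r/(1-2\gamma)$ in (21) and letting $\gamma\downarrow0$ gives the rate $2^{1-k-d}\omega=2^{-k}J_0$. □

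## REFERENCES

BASU, R., GANGULY, S. and SLY, A. (2021). Upper tail large deviations in first passage percolation. *Comm. Pure Appl. Math.* **74** 1577–1640.

BEARDWOOD, J., HALTON, J. H. and HAMMERSLEY, J. M. (1959). The shortest path through many points. *Proc. Cambridge Philos. Soc.* **55** 299–327.

D'ACHILLE, M., MATTESINI, F. and TREVISAN, D. (2026). Concentration for random Euclidean combinatorial optimization. arXiv:2602.21851.

EDMONDS, J. and JOHNSON, E. L. (1973). Matching, Euler tours and the Chinese postman. *Math. Programming* **5** 88–124.

HOLROYD, A. E., JANSON, S. and WÄSTLUND, J. (2020). Minimal matchings of point processes. arXiv:2012.07129.

HSING, T. and ROOTZÉN, H. (2005). Extremes on trees. *Ann. Probab.* **33** 413–444.

JÜNGER, M. and PULLEYBLANK, W. (1995). New primal and dual matching heuristics. *Algorithmica* **13** 357–380.

PAPADIMITRIOU, C. H. (1977). The Euclidean traveling salesman problem is NP-complete. *Theoret. Comput. Sci.* **4** 237–244.

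PENROSE, M. D. (1997). The longest edge of the random minimal spanning tree. *Ann. Appl. Probab.* **7** 340–361.

PENROSE, M. D. and YANG, X. (2023). Largest nearest-neighbour link and connectivity threshold in a polytopal random sample. arXiv:2301.02506.

PETRACHE, M. and ZÜST, R. (2018). Matchings in metric spaces, the dual problem and calibrations modulo 2. arXiv:1410.0062.

SCHRIJVER, A. (2003). *Combinatorial Optimization: Polyhedra and Efficiency.* Springer, Berlin.

SNYDER, T. L. and STEELE, J. M. (1995). A priori bounds on the Euclidean traveling salesman. *SIAM J. Comput.* **24** 665–671.

STEELE, J. M. (1997). *Probability Theory and Combinatorial Optimization.* SIAM, Philadelphia.

YUKICH, J. E. (1998). *Probability Theory of Classical Euclidean Optimization Problems. Lecture Notes in Math.* **1675**. Springer, Berlin.
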